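\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{conj}[theo]{Conjecture}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{assu}[theo]{Assumption}
\newtheorem{rema}[theo]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\lra}{\longrightarrow}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\length}{length}

\title[Lagrangian surfaces of negative index]{Lagrangian surfaces of negative index with contracted base divisor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

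\begin{abstract}
Barja-Naranjo-Pirola conjectured in \cite{BNP} that a minimal generalized Lagrangian surface of general type has nonnegative topological index if its base divisor is contracted. We disprove this conjecture. For every abelian surface $B$, we construct Lagrangian surfaces in $B\times B$ of arbitrarily negative index whose base divisors are smooth and contracted. The index is computed by localizing it to the base locus, and the negative terms come from cones over twisted cubics. The same localization, combined with Enokizono's Durfee-type inequality, proves the conjecture when the base divisor contracts to complete intersection singularities. For this, the base divisor need not be reduced or connected.
\end{abstract}
\maketitle

\section{Introduction}\label{S1}

\subsection{Main results}
By the theorem of Castelnuovo-de Franchis, a relation $\omega_1\wedge\omega_2=0$ between two independent holomorphic 1-forms on a smooth projective surface $X$ comes from a map to a curve. The next relation,
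\begin{equation}\label{rel}
\omega_1\wedge\omega_2+\omega_3\wedge\omega_4=0,
\end{equation}
says that the local primitives of the $\omega_i$ map $X$ to a Lagrangian surface in $\CC^4$. If the span $V$ of the $\omega_i$ has dimension four and generates $\Omega_X$ generically, then $X$ is called a \emph{generalized Lagrangian surface}. It is called \emph{Lagrangian} if $V$ comes from a map to an abelian fourfold which is birational onto its image. Examples other than products of curves were found by Bogomolov-Tschinkel \cite{BT}, Schoen \cite{Sch} (see also \cite{CMR}) and Bastianelli-Pirola-Stoppino \cite{BPS}.

Barja-Naranjo-Pirola discovered that \eqref{rel} constrains the topological index
$$\tau(X)=\tfrac13\big(K_X^2-2c_2(X)\big)=K_X^2-8\chi(\cO_X).$$
Let $F_V$ be the base divisor of the subsystem of $|K_X|$ defined by $\wedge^2V$. One says that $F_V$ is \emph{contracted} if the forms in $V$ restrict to zero on it. By \cite[Theorem 1.2]{BNP}, we have $\tau(X)\ge0$ if $F_V=0$, or if $F_V$ is a reduced connected contracted divisor with normal crossings. This led to the following.

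\begin{conj}[{\cite[Conjecture 1]{BNP}}]\label{conj}
If $X$ is a minimal generalized Lagrangian surface of general type and $F_V$ is contracted, then $\tau(X)\ge 0$.
\end{conj}

A second conjecture in \cite{BNP} predicted $\tau(X)\geq 0$ for Lagrangian surfaces, with no condition on $F_V$. That one was disproved in \cite[\S9]{BPS}. To our knowledge, Conjecture \ref{conj} has remained open. Our main result is that it is false, even if $X$ is Lagrangian and $F_V$ is smooth (cf. Theorem \ref{main}).

\begin{theo}\label{thA}
Let $B$ be an abelian surface and $L=H^{\otimes m}$, with $H$ very ample and $m\ge5$. Put $n=L^2$. A general pair of curves $C,D\in|L|$ determines a minimal surface $X$ of general type which is Lagrangian in $B\times B$. Its base divisor $F_V$ is the reduced sum of $6n^2$ disjoint smooth rational curves, hence contracted, and
$$\tau(X)=-2n^2.$$
\end{theo}

In particular, the connectedness hypothesis in \cite[Theorem 1.2]{BNP} cannot be dropped. In these examples each component of $F_V$ contracts to the cone over a twisted cubic, which is not a complete intersection. Our second result shows that every counterexample must have a singularity which is not a complete intersection (cf. Corollary \ref{positive}).

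\begin{theo}\label{thB}
Let $X$ be a minimal generalized Lagrangian surface with $F_V$ contracted. If the normal surface obtained by contracting $F_V$ is a local complete intersection, then $\tau(X)\ge0$.
\end{theo}

\subsection{Key ideas}
The relation \eqref{rel} makes $V$ a symplectic space and $T_X$ an isotropic subsheaf of $V\otimes\cO_X$. The Euler characteristic of the self-dual complex
$$T_X\lra V\otimes\cO_X\lra\Omega_X$$
is $-3\tau(X)$, and the complex is exact wherever $V$ generates $\Omega_X$. So the index is concentrated on the base locus, a principle that goes back to \cite{BNP}.

At a complete intersection point of the contracted surface, we enlarge this complex to a self-dual complex of free modules, like the resolutions of Oh-Thomas \cite{OT} but with a symplectic middle term. The acyclicity lemma then bounds the local term from below by an invariant of the singularity. This invariant is nonnegative by Enokizono's theorem \cite{Eno}. On the other hand, the cone over a twisted cubic is a classical Lagrangian cone in $\CC^4$ (see e.g. \cite{LM}), and it contributes $-\frac13$ to the index (cf. Theorem \ref{formula}).

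The difficulty is to find a \emph{compact} Lagrangian surface which has these cones and is immersed everywhere else. We use triangles inscribed in two curves:
$$W=\{(c_0,c_1,c_2,t)\in C^3\times B\ :\ t+c_i-c_{i+1}\in D\ \text{ for all } i\in\ZZ/3\}.$$
This is a symplectic reduction (cf. \cite{Wei}) of the Lagrangian $C^3\times D^3\subset B^6$, so its image under $(c_0+c_1+c_2,t)$ is Lagrangian in $B\times B$. We remove the trivial component $c_0=c_1=c_2$ by a blowup and divide by cyclic permutations. Near the trivial component, $W$ is the critical locus of a family of functions
$$P_0\,uv+P_1u^3+P_2v^3+\cdots,$$
a complex form of the normal form for the bifurcation of points of period three \cite{Mey}. The cones appear where $P_0=P_1=0$ or $P_0=P_2=0$ (cf. Proposition \ref{local}). These two sets are disjoint for general $C$ and $D$. This is possible because the equations of $W$ are invariant under rotations of the triangle but not under reflections.

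\subsection{The layout}
Definitions are given in \S\ref{S2}. The index is localized in \S\ref{S3}, where Theorem \ref{thB} is proved. The surface of triangles is studied in \S\ref{S4}, and Theorem \ref{thA} is proved in \S\ref{S5}.

\subsection{Convention and notation}
We work over $\CC$. We write $\Omega_S$ for the sheaf of K\"ahler differentials of $S$, and
$$\Theta_S=\cH om(\Omega_S,\cO_S),\qquad T^1_S=\mathcal{E}xt^1(\Omega_S,\cO_S).$$
The tangent spaces of an abelian variety are identified with each other by translation. The word \emph{general} refers to a dense Zariski open set of parameters.

\section{Generalized Lagrangian surfaces}\label{S2}

In this section, we fix the terminology, following \cite{BNP}, and contract the base divisor.

\begin{defi}
A \emph{generalized Lagrangian surface} is a smooth connected projective surface $X$ with a subspace $V\subset H^0(\Omega_X)$ such that $V$ has a basis $\omega_1,\dots,\omega_4$ satisfying \eqref{rel} and
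$$\ev:V\otimes\cO_X\lra\Omega_X$$
is generically surjective. It is \emph{Lagrangian} in an abelian fourfold $A$ if $V=\mu^*H^0(\Omega_A)$ for a morphism $\mu:X\to A$ which is birational onto its image.

The \emph{base divisor} $F_V$ is the fixed divisor of the image of $\wedge^2V\to H^0(K_X)$. An irreducible curve is \emph{contracted} if all forms in $V$ pull back to zero on its normalization. We say that $F_V$ is contracted if all its irreducible components are.
\end{defi}

The support of $F_V$ is the one-dimensional part of the locus where $\ev$ is not surjective. Hence it contains every contracted curve.

\begin{lemm}\label{contr}
If $F_V$ is contracted, there is a birational morphism $X\to X_0$ to a normal projective surface whose exceptional locus is the support of $F_V$. The forms in $V$ are pullbacks of 1-forms by a finite morphism from $X_0$ to an abelian variety.
\end{lemm}
\begin{proof}
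Let $A'$ be the quotient of the Albanese variety of $X$ by the images of the Jacobians of the normalized components of $F_V$. The forms in $V$ descend to $A'$. Hence $X\to A'$ is generically finite, and a curve maps to a point if and only if it is contracted. Take for $X_0$ the Stein factorization.
\end{proof}

\begin{defi}\label{cubic}
A connected component $E$ of the support of $F_V$ is \emph{of cubic type} if $E\cong\PP^1$, $E^2=-3$, and the image of $\ev$ equals $\ker(\Omega_X\to\Omega_E)$ near $E$.
\end{defi}

Such a curve has multiplicity one in $F_V$.

\section{Localizing the index}\label{S3}

In this section, we write $\tau(X)$ as a sum of local terms under the following hypothesis.

\begin{assu}\label{assu}
The generalized Lagrangian surface $X$ is minimal and $F_V$ is contracted. Every connected component of $F_V$ which is not of cubic type is contracted to a complete intersection singularity of $X_0$.
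\end{assu}

Let $k$ be the number of components of cubic type, and let $\pi:X\to S$ be the contraction of all the other components. Then $S$ is a partial resolution of $X_0$. It is normal, projective and a local complete intersection, and $V\subset H^0(\Omega_S)$ by Lemma \ref{contr}. The conormal sequence shows that $\Omega_S$ has projective dimension at most one. So it has positive depth at the singular points, and it is torsion free.

Consider the sequence
\begin{equation}\label{cx}
\Theta_S\xrightarrow{\ j\ }V\otimes\cO_S\xrightarrow{\ \ev\ }\Omega_S
\end{equation}
in degrees $-1,0,1$, where
$$j(\theta)=\omega_2\otimes\omega_1(\theta)-\omega_1\otimes\omega_2(\theta)+\omega_4\otimes\omega_3(\theta)-\omega_3\otimes\omega_4(\theta).$$
It is a complex, by \eqref{rel} and the torsion freeness of $\Omega_S$. At a smooth point where $\ev$ is surjective, $j$ is the inclusion of a subbundle of rank two, so \eqref{cx} is exact there. In particular, $j$ is injective.

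Let $\cH^0$ and $\cH^1$ be the cohomology sheaves of \eqref{cx}. Let $\Sigma$ be the finite set of points, off the curves of cubic type, at which $S$ is singular or $\ev$ is not surjective. Then $\cH^0$ and $\cH^1$ are supported on $\Sigma$ and the curves of cubic type.

\subsection{The local terms}

\begin{lemm}\label{icis}
For $p\in\Sigma$, we have $\cH^0_p=0$ and
$$\ell_p:=\length\cH^1_p-\length T^1_{S,p}\ \ge\ 0.$$
\end{lemm}
\begin{proof}
We may work with the analytic local ring $R$ of $S$ at $p$. Let the germ be defined in $\CC^N$ by a regular sequence $g_1,\dots,g_r$, with $r=N-2$. Write $\omega_i=df_i$ for holomorphic germs $f_i$ on $\CC^N$, and put $\beta=f_1df_2+f_3df_4$.

By \eqref{rel}, the form $\pi^*\beta$ is closed near $\pi^{-1}(p)$. Its integrals along paths in $\pi^{-1}(p)$ vanish, because the $f_i$ are constant there. So it is exact on a neighborhood which retracts onto $\pi^{-1}(p)$. A primitive descends to $R$ by normality, and we extend it to a germ $h$ on $\CC^N$. As $\Omega_S$ is torsion free, $\beta=dh$ in $\Omega_S$. On $\CC^N$, this means
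$$\beta-dh=\sum g_i\theta_i+\sum a_i\,dg_i$$
for some 1-forms $\theta_i$ and functions $a_i$. Put $\eta_i=\theta_i-da_i$ and $M=\Omega_{\CC^N}\otimes R$. Differentiating, we get
\begin{equation}\label{big}
df_1\wedge df_2+df_3\wedge df_4+\sum_{i=1}^r\eta_i\wedge dg_i=0\quad\text{in }\wedge^2M.
\end{equation}

Let $P=(V\otimes R)\oplus R^r\oplus R^r$, and let $e:P\to M$ send the three groups of basis vectors to the $df_i$, the $dg_i$ and the $\eta_i$. By \eqref{big}, we have a complex of free modules
\begin{equation}\label{free}
M^\vee\xrightarrow{\ e'\ }P\xrightarrow{\ e\ }M,\qquad
e'(\theta)=\Big(j(\theta),\ \big(\eta_i(\theta)\big)_i,\ \big(-dg_i(\theta)\big)_i\Big),
\end{equation}
where $j(\theta)$ is defined as before, using $df_i(\theta)$. Up to an isomorphism $P^\vee\cong P$, the map $e'$ is the transpose of $e$.

Away from $p$, the map $e$ is surjective, and the ranks in \eqref{free} are $N,2N,N$. So \eqref{free} is exact away from $p$. A complex of free modules of length two with finite length cohomology, over a local ring of depth two, has cohomology only in its last term. This is the acyclicity lemma of Peskine-Szpiro \cite{PS}. Hence the only cohomology of \eqref{free} is $\coker e$.

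The subcomplex $[(V\otimes R)\oplus R^r\oplus0\to M]$ of \eqref{free} is quasi-isomorphic to $[V\otimes R\to\Omega_{S,p}]$. The quotient complex $[M^\vee\to R^r]$ has cohomology $\Theta_{S,p}$ and $T^1_{S,p}$. The long exact sequence shows that $j:\Theta_{S,p}\to\ker(\ev)_p$ is an isomorphism and that
$$0\lra T^1_{S,p}\lra\cH^1_p\lra\coker e\lra0$$
is exact. Thus $\cH^0_p=0$ and $\ell_p=\length(\coker e)\ge0$.
\end{proof}

\begin{lemm}\label{cone}
Near a curve $E$ of cubic type, $\cH^1\cong\cO_{\PP^1}(-2)$ and $\cH^0\cong\cO_{\PP^1}(-1)$.
\end{lemm}
\begin{proof}
By definition $\cH^1=\Omega_E$, and the image $Q$ of $\ev$ is locally free of rank two. The map $j$ factors as
$$\Theta_S\lra Q^\vee\hookrightarrow V^\vee\otimes\cO_S\cong V\otimes\cO_S.$$
The subbundles $Q^\vee$ and $\ker(\ev)$ agree generically, so they are equal. Dualizing $0\to Q\to\Omega_S\to\Omega_E\to0$ gives
$$\cH^0=Q^\vee/\Theta_S\cong\mathcal{E}xt^1(\Omega_E,\cO_S)\cong T_E\otimes\cO_E(E),$$
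which has degree $2-3=-1$.
\end{proof}

\subsection{The index formula}

For $p\in\Sigma$, let $p_g(p)=\length(R^1\pi_*\cO_X)_p$. Write $K_X=\pi^*K_S+\sum_pZ_p$, with $Z_p$ supported on $\pi^{-1}(p)$. Since $X$ is minimal, $\pi$ is the minimal resolution. In particular, $p_g(p)$ and $Z_p$ vanish if $p$ is a smooth point.

\begin{theo}\label{formula}
Under Assumption \ref{assu}, we have
$$\tau(X)=\sum_{p\in\Sigma}\Big(8p_g(p)+Z_p^2+\frac{\ell_p}{3}\Big)-\frac k3 .$$
\end{theo}
\begin{proof}
Let $T\in K^0(S)$ be the virtual tangent bundle and $c_1,c_2$ its Chern classes. Then $\chi(T^\vee)=\chi(\Omega_S)$ and $\chi(T)=\chi(\Theta_S)-\length T^1_S$. Riemann-Roch for local complete intersections \cite[Corollary 18.3.1]{Ful} gives $12\chi(\cO_S)=c_1^2+c_2$ and
$$\chi(T)+\chi(T^\vee)-4\chi(\cO_S)=c_1^2-2c_2=3\big(K_S^2-8\chi(\cO_S)\big).$$
By \eqref{cx} and Lemmas \ref{icis} and \ref{cone}, the left side equals
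$$\chi(\cH^1)-\chi(\cH^0)-\length T^1_S=\sum_p\ell_p-k.$$
Finally, $K_X^2=K_S^2+\sum Z_p^2$ and $\chi(\cO_X)=\chi(\cO_S)-\sum p_g(p)$. Substituting these into $\tau(X)=K_X^2-8\chi(\cO_X)$ gives the formula.
\end{proof}

We recall two facts about an isolated complete intersection surface singularity $p$ of embedding dimension $N_p\ge3$. Let $\sigma_p$ be the signature of its Milnor fiber and $s_p$ the number of exceptional curves of its minimal resolution. Durfee's formula \cite{Dur} (see also \cite{KN}) and Enokizono's inequality \cite[Theorem 0.1]{Eno} state, respectively, that
\begin{equation}\label{durfee}
\sigma_p=-8p_g(p)-Z_p^2-s_p,\qquad \sigma_p\le-\frac{8\,p_g(p)}{3N_p-5}-s_p.
\end{equation}
They give the following sharper form of Theorem \ref{thB}.

\begin{coro}\label{positive}
If $X$ is minimal, $F_V$ is contracted and $X_0$ is a local complete intersection, then
$$\tau(X)\ \ge\sum_{p\in\mathrm{Sing}\,X_0}\frac{8\,p_g(p)}{3N_p-5}\ \ge\ 0.$$
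\end{coro}
\begin{proof}
A $(-3)$-curve contracts to a point which is not Gorenstein, so $k=0$ and $S=X_0$. By \eqref{durfee}, we have $8p_g(p)+Z_p^2\ge 8p_g(p)/(3N_p-5)$ at each singular point. Now apply Theorem \ref{formula} and Lemma \ref{icis}.
\end{proof}

\section{Triangles inscribed in two curves}\label{S4}

In this section, we construct a smooth surface $Y$ with an action of $G=\ZZ/3$. The counterexample will be the minimal resolution of $Y/G$.

Let $B$, $L=H^{\otimes m}$ and $n=L^2$ be as in Theorem \ref{thA}. The $m$-th power of a very ample line bundle is $m$-jet ample. Hence
\begin{equation}\label{jets}
H^0(L)\lra\bigoplus_iL/\mathfrak m_{p_i}^{m_i}L\quad\text{is surjective if the $p_i$ are distinct and }\sum m_i\le6.
\end{equation}
Let $(C,D)$ be a general point of $\Lambda=|L|\times|L|$. Both curves are smooth and connected, with canonical bundle of degree $n$.

\subsection{The Lagrangian relation}

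For $z=(c_0,c_1,c_2,t)\in B^4$ and $i\in\ZZ/3$, put
$$d_i=t+c_i-c_{i+1},\qquad s=c_0+c_1+c_2.$$
The group $G$ acts by $c_i\mapsto c_{i+1}$. It permutes the $d_i$ and fixes $s$ and $t$. Its fixed locus is $\Delta=\{c_0=c_1=c_2\}$.

\begin{defi}\label{defY}
Let $W\subset B^4$ be the subscheme defined by the six equations $c_i\in C$, $d_i\in D$, and let $W^\circ=W-\Delta$. Let $Y$ be the closure of $W^\circ$ in the blowup of $C^3\times B$ along $\Delta\cap(C^3\times B)$. Let
$$\mu=(s,t):Y\lra A=B\times B.$$
\end{defi}

Note that $W\cap\Delta=C\times D$.

\begin{lemm}\label{lag}
Let $\varpi$ be a nonzero holomorphic 2-form on $B$. Then $s^*\varpi-3t^*\varpi$ restricts to zero on $W^\circ$.
\end{lemm}
\begin{proof}
The pullback of $\varpi$ by an integral linear form $B^4\to B$ depends quadratically on the linear form. So the identity $\sum d_i^2=3t^2+3\sum c_i^2-s^2$ of quadratic forms gives
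$$s^*\varpi-3t^*\varpi=3\sum c_i^*\varpi-\sum d_i^*\varpi.$$
On $W$, each of the maps $c_i$ and $d_i$ factors through a smooth curve.
\end{proof}

\subsection{Away from the diagonal}

Let $\cW^\circ\subset\Lambda\times(B^4-\Delta)$ be the universal family of the schemes $W^\circ$.

\begin{lemm}\label{off}
The space $\cW^\circ$ is irreducible. For general $(C,D)$, the scheme $W^\circ$ is smooth of dimension two at each of its points, and $\mu|_{W^\circ}$ is an immersion.
\end{lemm}
\begin{proof}
Stratify $B^4-\Delta$ by the numbers $\nu$ and $\nu'$ of distinct points among the $c_i$ and among the $d_i$. The differences $e_i=c_i-c_{i+1}$ have sum zero and are not all zero. We have $\nu=2$ exactly when some $e_i$ vanishes, and $\nu'<3$ exactly when two of the $e_i$ are equal. If both happen, then the $e_i$ are 2-torsion and $\nu'=2$. If $\nu'=1$, then the $e_i$ are 3-torsion. This gives the first two columns of the table
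$$\begin{array}{c|c|c|c}
(\nu,\nu')&\dim&\dim-\nu-\nu'&\text{tangent conditions}\\ \hline
(3,3)&8&2&\ge3\\
(2,3),\ (3,2)&6&1&\ge2\\
(2,2),\ (3,1)&4&0&\ge1
\end{array}$$
By \eqref{jets}, the dimension of $\cW^\circ$ over a stratum is $\dim\Lambda$ plus the entry in the third column. Over the open stratum, $\cW^\circ$ is a bundle of products of projective spaces, hence irreducible. Every component of $\cW^\circ$ has dimension at least $\dim\Lambda+2$, since there are six equations. Therefore $\cW^\circ$ is irreducible.

Suppose that the differentials of the six equations are dependent at $z\in W^\circ$. This means that there are covectors $\xi_i$, conormal to $D$ at $d_i$ and not all zero, such that
\begin{equation}\label{crit}
\xi_0+\xi_1+\xi_2=0,\qquad \xi'_i:=\xi_i-\xi_{i-1}\ \text{ is conormal to $C$ at $c_i$}.
\end{equation}
The $\xi_i'$ also have sum zero. They have the same span as the $\xi_i$, because $3\xi_i=\xi'_i-\xi'_{i+1}$.

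If this span is a plane, then each of the two triples is pairwise independent, so $\nu=\nu'=3$. The three tangent directions of $D$ determine $(\xi_i)$ up to a common scalar, and hence determine the three tangent directions of $C$. These are three conditions on the tangent directions.

If the span is a line, then at least two $\xi_i$ and at least two $\xi_i'$ are nonzero, and the corresponding tangent lines are all parallel. Counting the points of $C$ and of $D$ separately, this involves at least four, three and two points in the respective rows of the table. So we get the last column.

By \eqref{jets}, the tangent directions at the $\nu+\nu'$ points vary freely with $(C,D)$. In each row, the last entry exceeds the third. Hence for general $(C,D)$ there is no nonzero solution of \eqref{crit} at any point of $W^\circ$, and $W^\circ$ is smooth of dimension two.

Finally, let $(\dot c_0,\dot c_1,\dot c_2,\dot t)$ be a tangent vector of $W^\circ$ killed by $d\mu$. Then $\dot t=0$ and $\sum\dot c_i=0$. Identify vectors with covectors by $\varpi$, so that the tangent line of a curve becomes its conormal line. The vectors $\xi_i=\dot c_i-\dot c_{i+1}$ are tangent to $D$ at $d_i$, and they satisfy \eqref{crit} with $\xi'_i=3\dot c_i$. So they vanish, and so do the $\dot c_i$.
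\end{proof}

\subsection{Along the diagonal}

Let $\gamma_C:C\to\PP^1$ and $\gamma_D:D\to\PP^1$ be the Gauss maps to the line of tangent directions of $B$. They have degree $n$, since $T_C=\gamma_C^*\cO(-1)$ and $T_D=\gamma_D^*\cO(-1)$. The curve of parallel tangents
$$\Gamma=C\times_{\PP^1}D\subset C\times D$$
belongs to the ample class $K_{C\times D}$, so it is connected. Its projection $\gamma:\Gamma\to\PP^1$ has degree $n^2$. The differentials $d\gamma_C$ and $d\gamma_D$ are sections of the pullbacks of $\cO(1)\otimes T_{\PP^1}\cong\cO(3)$. Let $\zeta$ be a primitive cube root of unity and $\kappa=\zeta-\zeta^2$, so that $\kappa^2=-3$. Put
$$\alpha_\pm=d\gamma_C\pm\kappa\,d\gamma_D\ \in H^0(\Gamma,\gamma^*\cO(3)).$$

Near a point $(c,d)\in C\times D$, choose linear coordinates on $B$ in which $C$ and $D$ are graphs $a\mapsto(a,\varphi(a))$ and $b\mapsto(b,\psi(b))$. Then $\Gamma$ is defined by $\varphi'(a)=\psi'(b)$, and $\alpha_\pm=\varphi''(a)\pm\kappa\psi''(b)$.

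\begin{lemm}\label{gen}
For general $(C,D)$, the curve $\Gamma$ is smooth and irreducible. The sections $\alpha_+$ and $\alpha_-$ have $3n^2$ simple zeros each, and no common zero. At each of these zeros,
\begin{equation}\label{nondeg}
\psi''\cdot(\varphi'''+3\psi''')\ne0.
\end{equation}
\end{lemm}
\begin{proof}
Fix $(c,d)\in B^2$. By \eqref{jets}, each of the systems
\begin{align*}
&c\in C,\quad d\in D,\quad \varphi'=\psi',\quad \varphi''=0,\quad \psi''=0;\\
&c\in C,\quad d\in D,\quad \varphi'=\psi',\quad \alpha_\pm=0,\quad \varphi'''+3\psi'''=0
\end{align*}
imposes five independent conditions on $(C,D)$. We have $\dim B^2=4$, and three systems of linear coordinates suffice to treat all points. So for general $(C,D)$ these systems have no solutions.

The first system shows that $\Gamma$ is smooth, hence irreducible, that $\alpha_+$ and $\alpha_-$ have no common zero, and that $\psi''\ne0$ at their zeros. The second then gives \eqref{nondeg}. At a zero of $\alpha_\pm$, the Jacobian determinant of $(\varphi'-\psi',\alpha_\pm)$ with respect to $(a,b)$ is
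$$\pm\kappa\varphi''\psi'''+\psi''\varphi'''=\psi''(3\psi'''+\varphi''').$$
So the zeros are simple, and there are $\deg\gamma^*\cO(3)=3n^2$ of them.
\end{proof}

\begin{prop}\label{local}
For general $(C,D)$, the following hold.
\begin{enumerate}
\item $Y$ is a smooth projective surface.
\item The intersection $\widetilde\Gamma$ of $Y$ with the exceptional divisor maps onto $\Gamma\subset C\times D$, and the fibers of this map are the $G$-orbits in $\widetilde\Gamma$.
\item $G$ has exactly $6n^2$ fixed points on $Y$, and $\mu$ is an immersion at all other points.
\item At a fixed point there are coordinates $(x,y)$ in which $G$ acts by scalar multiplication. The components of $\mu$, in local coordinates centered at the image point, vanish to order at least three. Their cubic terms form a basis of the cubic forms in $x,y$.
\end{enumerate}
\end{prop}
\begin{proof}
By Lemma \ref{off}, it suffices to work over a neighborhood of a point $(c,d)\in C\times D=W\cap\Delta$. Write $c_i=(a_i,\varphi(a_i))$ and $t=(b,b')$, and introduce $a,u,v$ by
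$$a_i=a+\zeta^iu+\zeta^{-i}v.$$
Then $\Delta$ is given by $u=v=0$, and the generator of $G$ acts by $(u,v)\mapsto(\zeta u,\zeta^{-1}v)$. Put $\lambda=1-\zeta$, so that $\lambda\bar\lambda=3$ and $\lambda^3=-\bar\lambda^3=-3\kappa$. The first coordinate of $d_i$ is
$$b_i=b+\lambda\zeta^iu+\bar\lambda\zeta^{-i}v,$$
and $W$ is defined in $C^3\times B$ by $\psi(b_i)=b'+\varphi(a_i)-\varphi(a_{i+1})$. The sum of these three equations is $b'=\frac13\sum\psi(b_i)$, which eliminates $b'$. The other two combinations are
\begin{equation}\label{modes}
\sum\zeta^i\psi(b_i)=\bar\lambda\sum\zeta^i\varphi(a_i),\qquad
\sum\zeta^{-i}\psi(b_i)=\lambda\sum\zeta^{-i}\varphi(a_i).
\end{equation}
Let $\hat\varphi,\hat\psi$ be primitives of $\varphi,\psi$, and put
$$\Phi=\frac13\sum_i\big(\hat\psi(b_i)-3\hat\varphi(a_i)\big).$$
Since $\lambda\bar\lambda=3$, the equations \eqref{modes} are equivalent to $\partial_u\Phi=\partial_v\Phi=0$.

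The function $\Phi$ is $G$-invariant, so it can be written as a holomorphic function of $a,b,uv,u^3,v^3$. Let $P_0,P_1,P_2$ be the partial derivatives of this function with respect to its last three arguments. The averages over $i$ of the square and the cube of $\zeta^iu+\zeta^{-i}v$ are $2uv$ and $u^3+v^3$. By Taylor expansion, at $u=v=0$ we have
\begin{equation}\label{P}
P_0=3(\psi'-\varphi'),\qquad P_1=-\tfrac12\alpha_+,\qquad P_2=-\tfrac12\alpha_-.
\end{equation}

Consider the chart $u=x$, $v=xy$ of the blowup. The other chart is treated in the same way, with $\alpha_+$ and $\alpha_-$ exchanged. The generator of $G$ acts by $(x,y)\mapsto(\zeta x,\zeta y)$, and
$$\partial_v\Phi=x\,(P_0+3xy^2P_2),\qquad u\partial_u\Phi-v\partial_v\Phi=3x^3(P_1-y^3P_2).$$
So for $x\ne0$, the scheme $W^\circ$ agrees with the subspace $Y'$ of the chart defined by
\begin{equation}\label{Yeq}
P_0+3xy^2P_2=0,\qquad P_1-y^3P_2=0,
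\end{equation}
where the $P_j$ are evaluated at $(a,b,x^2y,x^3,x^3y^3)$. By \eqref{P}, the locus $x=0$ in $Y'$ is the curve
\begin{equation}\label{triple}
(a,b)\in\Gamma,\qquad \alpha_+=y^3\alpha_-.
\end{equation}

At a point of this curve, $\alpha_-\ne0$ by Lemma \ref{gen}. Put $g=3(\psi'-\varphi')$ and $h=\alpha_+/\alpha_-$, regarded as functions of $(a,b)$. The $P_j$ differ from their values at $x=0$ by multiples of $x^2$. Hence the linearization of \eqref{Yeq} at the point is
\begin{equation}\label{lin}
dg=\tfrac32\alpha_-\,y^2\,dx,\qquad dh=3y^2\,dy.
\end{equation}
If $y\ne0$, then \eqref{lin} determines $dx$ and $dy$, so $Y'$ is smooth with local coordinates $(a,b)$. If $y=0$, then $(g,h)$ are coordinates on the $(a,b)$-plane by Lemma \ref{gen}, so $Y'$ is smooth with local coordinates $(x,y)$. In both cases, the curve \eqref{triple} is nowhere dense in $Y'$, and therefore $Y'=Y$ in this chart. This proves (1), and \eqref{triple} proves (2).

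The fixed points are the points $x=y=0$ of the two charts. They correspond to the $6n^2$ zeros of $\alpha_+\alpha_-$. The functions $3a$ and $b$ are components of $\mu$, so $\mu$ is an immersion at the points with $x=0$, $y\ne0$. This proves (3).

For (4), write $s=(3a,3a')$ with $a'=\frac13\sum\varphi(a_i)$. At the image of a fixed point, the four functions
$$g(a,b),\qquad h(a,b),\qquad a'-\varphi(a),\qquad b'-\psi(b)$$
are centered local coordinates on $A$. Their pullbacks to $Y$ are $G$-invariant, so their Taylor series in $(x,y)$ only have terms of degree $3,6,\dots$. By \eqref{Yeq} and Taylor expansion, their cubic terms are
\begin{gather*}
\tfrac32\alpha_-\,xy^2+{*}\,x^2y+{*}\,x^3,\qquad y^3+{*}\,x^2y+{*}\,x^3,\\
\varphi''x^2y+\tfrac16\varphi'''x^3,\qquad 3\psi''x^2y-\tfrac\kappa2\psi'''x^3,
\end{gather*}
where the stars denote constants. As $\varphi''=-\kappa\psi''$ at the point, the determinant of the last two forms is $-\frac12\psi''(3\psi'''+\varphi''')$. It is nonzero by \eqref{nondeg}, so the four cubic forms are independent. A change of centered coordinates on $A$ changes the cubic terms by an invertible linear map, and (4) follows.
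\end{proof}

\begin{coro}\label{conn}
For general $(C,D)$, the surface $Y$ is connected.
\end{coro}
\begin{proof}
Each component of the divisor $\widetilde\Gamma$ is finite over the irreducible curve $\Gamma$, hence maps onto it. The fiber of $\widetilde\Gamma$ over a zero of $\alpha_+$ is a single point, so $\widetilde\Gamma$ is connected. Since $Y$ is smooth, exactly one irreducible component of $W^\circ$ has closure meeting $\Delta$.

The same then holds for the geometric generic fiber of $\cW^\circ\to\Lambda$. The Galois group of the function field of $\Lambda$ preserves this distinguished component. It also acts transitively on the components, because $\cW^\circ$ is irreducible. So there is only one component.
\end{proof}

\section{The counterexamples}\label{S5}

In this section, we prove Theorem \ref{thA}. Let $(C,D)$ be general, let $X_0=Y/G$, and let $\mu_0:X_0\to A$ be induced by $\mu$.

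By Proposition \ref{local}, the surface $X_0$ has $6n^2$ singular points, each isomorphic to the vertex of the cone over a twisted cubic. The Zariski cotangent space at such a point is the space of cubic forms in $x,y$. So by parts (3) and (4) of that proposition, $\mu_0$ is injective on every Zariski tangent space. Thus $\mu_0$ is finite and unramified.

\begin{lemm}\label{birat}
The morphism $\mu_0$ is birational onto its image.
\end{lemm}
\begin{proof}
As $\mu_0$ is finite and unramified, it suffices to find a fiber with exactly one point. By Proposition \ref{local} (2), there is one point of $X_0$ over each $(c,d)\in\Gamma$, and its image is $(3c,d)$. Any other point with this image comes from a point
$$(c+r_0,\,c+r_1,\,c+r_2,\,d)\in W,\qquad \sum r_i=0,\quad r=(r_0,r_1,r_2)\ne0.$$
In that case $C$ contains $c+J$ and $D$ contains $d+J'$, where
$$J=\{0,r_0,r_1,r_2\},\qquad J'=\{0,\,r_0-r_1,\,r_1-r_2,\,r_2-r_0\},$$
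and the tangent lines at $c$ and $d$ are parallel. By \eqref{jets}, these are $|J|+|J'|+1$ independent conditions on $(C,D)$.

The parameter $r$ varies in a fourfold. Outside a subset of dimension two, $|J|+|J'|=8$. If $|J|\le2$, then the $r_i$ are 6-torsion, since their sum is zero. If $|J'|\le2$, then in the same way the differences are 6-torsion, and the $r_i$ are 18-torsion. So $|J|+|J'|\ge6$ outside a finite set. In all cases $|J|+|J'|\ge3$.

Adding four parameters for $(c,d)\in B^2$, we find that the space of all such $(C,D,c,d,r)$ has dimension at most
$$\dim\Lambda+\max\{8-9,\ 6-7,\ 4-4\}=\dim\Lambda.$$
Hence for general $(C,D)$, only finitely many points of the curve $\Gamma$ give a fiber with a second point.
\end{proof}

Let $X\to X_0$ be the minimal resolution. Its exceptional curves $E_1,\dots,E_k$, with $k=6n^2$, are disjoint smooth rational curves of self-intersection $-3$. Let $V\subset H^0(\Omega_X)$ be the pullback of $H^0(\Omega_A)$.

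\begin{theo}\label{main}
The surface $X$ is minimal, of general type, and Lagrangian in $A=B\times B$. Its base divisor is $F_V=E_1+\dots+E_k$, which is contracted, and
$$\tau(X)=-2n^2.$$
In particular, Conjecture \ref{conj} is false.
\end{theo}
\begin{proof}
By Corollary \ref{conn}, $X$ is connected. By Proposition \ref{local} (4), the differentials of linear coordinates on $A$ remain linearly independent on $X$, so $\dim V=4$. The form $\mathrm{pr}_1^*\varpi-3\,\mathrm{pr}_2^*\varpi$ on $A$ is symplectic, and it pulls back to zero by Lemma \ref{lag}. Together with Lemma \ref{birat}, this shows that $X$ is Lagrangian in $A$.

Off the curves $E_i$, the map $X\to A$ is an immersion, so $\ev$ is surjective. Consider a point of $E_i$. After a linear change of $(x,y)$, it is the origin of the chart with coordinates $w=x^3$ and $q=y/x$, in which $E_i=\{w=0\}$. By Proposition \ref{local} (4), there are local coordinates on $A$ which pull back to
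$$f_j=w\big(q^j+O(w)\big),\qquad j=0,1,2,3.$$
All the $df_j$ lie in $\ker(\Omega_X\to\Omega_{E_i})$. The functions $f_0$ and $f_1/f_0$ are local coordinates on $X$, so this kernel is generated by $df_0$ and
$$f_0\,d(f_1/f_0)=df_1-(f_1/f_0)\,df_0.$$
Hence $E_i$ is of cubic type, and $F_V=\sum E_i$. This divisor is contracted because its components are rational.

Since $\mu_0$ is finite and $A$ contains no rational curve, the $E_i$ are the only rational curves on $X$. So $X$ is minimal and not uniruled, and $K_X$ is nef. As $K_X-F_V$ is linearly equivalent to an effective divisor, we get
$$K_X^2\ge K_X\cdot F_V=k>0.$$
Thus $X$ is of general type.

Finally, Assumption \ref{assu} holds with $S=X$ and $\Sigma=\emptyset$. Theorem \ref{formula} gives $\tau(X)=-k/3=-2n^2$.
\end{proof}

Since $n=m^2H^2$, the index tends to $-\infty$ with $m$, for every fixed $B$.

\begin{rema}
The Jacobian determinants of pairs of binary cubics span the five-dimensional space of binary quartics. By Proposition \ref{local} (4), the kernel of $\wedge^2V\to H^0(K_X)$ is therefore spanned by the single relation \eqref{rel}. In particular, no two independent forms in $V$ are pulled back from the same curve. We do not determine whether $X$ has an irrational pencil; this plays no role in Conjecture \ref{conj}.
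\end{rema}

\end{document}
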